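\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\KK{\mathbb K}\def\BB{\mathbb B}\def\LL{\mathbb L}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cV{\mathcal V}\def\cY{\mathcal Y}
\def\fS{\mathfrak S}\def\fT{\mathfrak T}\def\fk{\mathfrak k}\def\fd{\mathfrak d}\def\fu{\mathfrak u}
\def\ri{\mathrm i}\def\rd{\mathrm d}\def\re{\mathrm e}\def\dG{\mathrm d\Gamma}
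\def\Tr{\operatorname{Tr}}\def\Ran{\operatorname{Ran}}
\def\HF{\mathrm{HF}}\def\RPA{\mathrm{RPA}}\def\SC{\mathrm{sc}}

\begin{document}

\title{A derivation of the GW approximation\\ from the many-body Schr\"odinger equation for molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper compares the GW approximation with the exact Schr\"odinger theory of closed-shell molecules, with point nuclei and Coulomb repulsion in $\R^3$. The electrons have $q$ spin states and a small coupling constant $g$. The screening strength $gq$ is bounded but need not be small. We first prove that the exact self-energy differs from its one-shot GW approximation by $O(g^2)$ in operator norm, uniformly in $q$. At fixed $gq$ this error is of order $q^{-2}$, which is optimal, while every static approximation errs at order $q^{-1}$. We then obtain the same accuracy for the electron addition and removal energies near the Fermi level. Finally, we show that the fully self-consistent GW equations have a locally unique solution, which obeys the same error bounds.
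\end{abstract}

\tableofcontents

\section{Introduction}

The energies needed to remove an electron from a molecule, or to attach one, are basic quantities of quantum chemistry. Ground state methods such as Kohn--Sham theory do not give them directly. The standard tool for computing them is Hedin's GW approximation~\cite{Hedin}, in which the self-energy is replaced by the product of the one-body Green's function $G$ and the screened Coulomb interaction $W$. We refer to~\cite{ORR} for a review and to~\cite{Caruso} for self-consistent calculations on molecules. The approximation comes from discarding the vertex function in a formal system of equations, and confidence in it rests on numerical benchmarks.

Canc\`es, Gontier and Stoltz~\cite{CGS} gave the method a mathematical setting. They defined the exact $G$, $W$ and self-energy $\Sigma$, assuming a simple ground state and the stability inequality $2E_N^0<E_{N+1}^0+E_{N-1}^0$. They also proved local existence and uniqueness for the GW$^0$ equations, in which $W$ is frozen, when the self-energy is multiplied by a small parameter. Their work leaves two questions open. The first is whether the fully self-consistent equations are well posed; the obstacle was to define the polarizability of a general Green's function. The second is more basic: \emph{in what sense does GW approximate the Schr\"odinger equation?}

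Weak coupling alone does not answer the second question. GW omits the second-order exchange diagram, which at weak coupling is of the same order as the whole correlation part that it keeps. The explanation given in physics is that closed fermion loops are enhanced by the number $q$ of spin states or valleys (see~\cite[Chapter~7]{Coleman} and~\cite{GM}). A diagram with $l$ interaction lines and $m$ loops has weight $g^lq^m$, where $g$ is the coupling constant. When $\lambda=gq$ is of order one, the infinitely many ring diagrams of GW are all of order $g$, and the vertex corrections are formally of order $g^2$. This counting is not a proof, since nothing ensures that the series converges.

We prove the resulting prediction for molecules with a fixed number $n$ of occupied spatial orbitals, hence $N=nq$ electrons, under a gap condition on the Hartree operator:
\[
\boxed{\ \|\Sigma(z)-\Sigma^{\rm GW}(z)\|\le Cg^2,\quad\text{uniformly in $q\ge1$ such that $gq\le\lambda_0$.}\ }
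\]
Here $\lambda_0$ is arbitrary, and $\Sigma^{\rm GW}$ is either the one-shot or the fully self-consistent GW self-energy. To our knowledge, this is the first error bound between a GW self-energy and the exact self-energy of a molecule.

The closest rigorous results belong to two lines of work. For the Fermi gas on a torus in the mean-field regime, bosonization of particle-hole pairs yields the correlation energy of the random phase approximation (RPA)~\cite{BNPSS,CHN1,CHN2}, and an upper bound in the thermodynamic limit was recently proved in~\cite{BLPS}. These works treat translation-invariant systems and do not address the self-energy. For mean-field bosons, including bosonic atoms, the excitation spectrum is given by Bogoliubov theory~\cite{LNSS}, and the binding energy $E_N^0-E_{N-1}^0$ has an expansion in $1/N$~\cite{Nam,BLMP}. This quantity is also that of our model when $n=1$, and our result identifies its first correction with the GW one. The bosonic results do not cover $n\ge2$, electron addition, or the Green's function.

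The proof has three ingredients. First, we adjoin free bosons to the system and exchange them with the particle-hole pairs by an explicit unitary operator. This turns the molecule into free electrons weakly coupled to RPA bosons. The idea of auxiliary collective variables goes back to Bohm and Pines~\cite{BP}, and the electron-boson picture of GW is familiar in chemistry~\cite{TC}. Second, we combine the exact equation of motion of $G$ with a parity argument, of the kind used for bosons in~\cite{BPS}, to obtain the order $g^2$. Third, we place the GW equations in a convolution algebra whose elements are trace class at negative times only. This removes the obstacle met in~\cite{CGS}.

The results are asymptotic. They cover neutral molecules when $q$ is large. For $q=2$ they cover highly charged systems, where they give the well-posedness of self-consistent GW but no gain in order over Hartree--Fock theory.

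Section~\ref{sec:stage} fixes the notation, and Section~\ref{sec:operators} introduces our assumptions and the operators of the theory. The main results are stated in Section~\ref{sec:GW}. All proofs are gathered in Section~\ref{sec:proofs}.

\section{Setting the stage}\label{sec:stage}

\subsection{Some notation}

Let $\cH_1=L^2(\R^3)$. We write $\cB$, $\fS_1$ and $\fS_2$ for the bounded, trace class and Hilbert--Schmidt operators. We set $v(x)=|x|^{-1}$ and $v_x=v(\cdot-x)$, and $v\rho$ denotes the convolution of $v$ with $\rho$. For an operator $\gamma$ on $\cH_1$, let $\rho_\gamma$ be its density, let $X[\gamma]$ be the exchange operator with kernel $-\gamma(x,y)v(x-y)$, and let $\|\gamma\|_*=\|(1-\Delta)^{1/2}\gamma\|_{\fS_1}$. Hardy's inequality $\|v_xf\|\le2\|\nabla f\|$ gives
\begin{equation}\label{eq:hardy}
\|v\rho_\gamma\|_{L^\infty}+\|X[\gamma]\|_{\fS_2}\le4\|\gamma\|_*.
\end{equation}
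A function $B(\tau)$ of imaginary time and its Laplace transform $B(z)=\int_\R\re^{z\tau}B(\tau)\,\rd\tau$ are denoted by the same letter. The symbol $*$ stands for convolution in $\tau$.

\subsection{Potentials and kernel products}

Let $\cY\subset L^2+L^6$ be the Hilbert space of potentials with norm
\[
\|f\|_\cY^2=\int_{\R^3}\frac{|p|^2}{1+|p|^2}\,|\widehat f(p)|^2\,\rd p .
\]
The norm $\|v_x\|_\cY$ is finite and independent of $x$, and $v$ is bounded from the dual $\cY'$ to $\cY\cap L^\infty$. We identify $\chi\in\cB(\cY,\cY')$ with a sesquilinear form $\chi[f,f']$ on $\cY$, and with the operator $\chi^\sharp$ on $\cY$ representing this form. Define the bounded map $\cV:\cH_1\to L^2(\R^3,\cY)=\cH_1\otimes\cY$ by $(\cV f)(x)=f(x)v_x$. For $B\in\cB(\cH_1)$, the operator with formal kernel $B(x,y)\chi[v_x,v_y]$ is
\[
B\circ v\chi v:=\cV^*(B\otimes\chi^\sharp)\cV .
\]
It satisfies
\begin{equation}\label{eq:schur}
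\|B\circ v\chi v\|\le C\|B\|\,\|\chi\|,\qquad
\|B\circ v\chi v\|_{\fS_1}\le C\|B\|_{\fS_1}\|\chi\|.
\end{equation}
It is enough to check the second bound when $B$ has rank one. In that case it holds because $(\langle f|\otimes1)\cV$ has Hilbert--Schmidt norm $\|v_0\|_\cY\|f\|$.

\subsection{Second quantization formalism}

Let $\cF$ be the fermionic Fock space over $\cH_1\otimes\C^q$, with fields $\psi_s(x)$, $1\le s\le q$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\dG(h_0)+g\sum_{i<i'}\frac1{|x_i-x_{i'}|},\qquad
h_0=-\frac12\Delta+v_{\rm ext},\qquad v_{\rm ext}(x)=-\sum_l\frac{z_l}{|x-R_l|},
\end{equation}
with finitely many nuclei of charges $z_l>0$. Its restriction to $N$ electrons is $H_N$, and $E_N^0=\inf\sigma(H_N)$. Up to a dilation and a factor $g^2$, this is the usual molecular Hamiltonian with nuclear charges $z_l/g$ at the points $gR_l$.

We fix $n\ge1$ and set
\[
N=nq,\qquad\lambda=gq,\qquad\beta=gq^{1/2}.
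\]
The molecule is neutral when $n\lambda=\sum_lz_l$. The group $SU(q)$ acts on the spins and commutes with $H$. A \emph{singlet} is an $SU(q)$-invariant vector with $N$ electrons. It has exactly $n$ electrons of each spin.

\section{Operators arising in the GW method}\label{sec:operators}

\subsection{Assumptions on the reference system}

Fix $\lambda_0>0$ and $\kappa_0>0$. Our first assumption is
\[
\boxed{\textbf{Hyp. 1: }\ 0<\lambda\le\lambda_0.}
\]
It implies $g\le\lambda_0q^{-1}$, $\beta\le\lambda_0q^{-1/2}$ and $\beta^2=g\lambda\le\lambda_0g$. The second assumption says that the Hartree model has a closed-shell solution. For a projector $P$ of rank $n$, let $\varepsilon_1\le\varepsilon_2\le\cdots\le0$ be the min-max values of
\[
h=h_0+\lambda v\rho_P .
\]
We assume that $P$ can be chosen so that
\[
\boxed{\textbf{Hyp. 2: }\ \kappa:=\varepsilon_{n+1}-\varepsilon_n\ge\kappa_0\ \text{ and }\ P=\mathbf 1(h\le\varepsilon_n).}
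\]
This is the gap assumption of~\cite[Hyp.~3]{CGS}, made on the Hartree operator. For $n=1$ it holds, with some $\kappa_0>0$, for every neutral or positively charged molecule, since the Hartree minimizer is then the ground state of $h$ and has a negative eigenvalue~\cite[Section~VII]{Lieb}. We make no assumption on the many-body problem.

From now on, energies are measured from the chemical potential $\mu=(\varepsilon_n+\varepsilon_{n+1})/2$. That is, we replace $h_0$ by $h_0-\mu$, so that $\varepsilon_{n+1}=-\varepsilon_n=\kappa/2$. We write $Q=1-P$ and $P=\sum_{k=1}^n|\phi_k\rangle\langle\phi_k|$, with real eigenfunctions $\phi_k$ of $h$. Let $\Phi_0$ be the Slater determinant in which each $\phi_k$ is filled with all $q$ spins, and let $E_\HF=\langle\Phi_0,H\Phi_0\rangle$.

We fix $0<\delta\le\min(1,\kappa_0)/4$ and set
\[
\cS=\sigma(h)\cup\{E\in\R:\ |E|\ge3\kappa/2\},\qquad
\cD_\delta=\{z\in\C:\ \operatorname{dist}(z,\cS)\ge\delta(1+|z|)\}.
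\]
The set $\cD_\delta$ contains $\ri\R$, and it contains any given compact subset of $\C\setminus\cS$ if $\delta$ is small.

\emph{All constants, including those implicit in $O(\cdot)$, depend only on $v_{\rm ext}$, $n$, $\lambda_0$, $\kappa_0$ and $\delta$.} Before the shift by $\mu$ we have $\Tr(h_0P)\le\Tr(hP)\le0$, which bounds the kinetic energy of $P$. It follows that $\|v\rho_P\|_{L^\infty}$, $|\varepsilon_k|$ and $\|\phi_k\|_{H^2}$ are at most $C$. Moreover, for $0\le t\le1$, the norm $\||h|^tf\|$ is uniformly equivalent to $\|f\|_{H^{2t}}$.

\subsection{Green's functions and the self-energy}

The reference Green's function is $G_0(z)=(z-h)^{-1}$. In imaginary time, $G_0(\tau)=-Q\re^{-\tau h}$ for $\tau>0$ and $G_0(\tau)=P\re^{-\tau h}$ for $\tau<0$.

Suppose that $E_N^0$ is a simple eigenvalue, as Theorem~\ref{th:ground} will show. The normalized ground state $\Psi$ is then a singlet, and it is real up to a phase. Its density matrix per spin, $\gamma(x,y)=\langle\Psi,\psi_1^*(y)\psi_1(x)\Psi\rangle$, is real. Define
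\[
\cL=(H_{N+1}-E_N^0)\oplus(E_N^0-H_{N-1}),\qquad
Af=\Big(\int f\,\psi_1^*\,\Psi\Big)\oplus\Big(\int f\,\psi_1\,\Psi\Big).
\]
The spectrum of $\cL$ is the set of electron addition and removal energies. The anticommutation relations show that $A$ is an isometry on $\cH_1$.

\begin{definition}[Exact Green's function and self-energy, as in~\cite{CGS}]
For $z\notin\sigma(\cL)$, we set $G(z)=A^*(z-\cL)^{-1}A$. When $G(z)$ is injective, we set $\Sigma(z)=z-h-G(z)^{-1}$.
\end{definition}

\subsection{The random phase approximation}

The space of particle-hole pairs is $\fk=(\Ran Q)^n$. On it we define
\[
D=\bigoplus_{k=1}^n(h-\varepsilon_k)\ge\kappa,\qquad Mf=(Qf\phi_k)_{1\le k\le n},\qquad m_x=Mv_x,\qquad K=\lambda MvM^*\ge0 .
\]
The map $M$ is bounded from $\cY$ and from $L^\infty$ to $\fk$. By Hardy's inequality, $\|K\|_{\fS_2}\le C\lambda$. The RPA excitation energies form the spectrum of
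\[
\Omega=\big(D^{1/2}(D+2K)D^{1/2}\big)^{1/2}.
\]
Operator monotonicity of the square root gives $D\le\Omega\le CD$. Hence $S=\Omega^{-1/2}D^{1/2}$ is bounded and has a bounded inverse. The irreducible and reducible polarizabilities per spin are
\[
\cP^0(\tau)=-M^*\re^{-|\tau|D}M,\qquad\chi^0(\tau)=-M^*S^*\re^{-|\tau|\Omega}SM .
\]
Their Laplace transforms are
\[
\cP^0(\ri\omega)=-2M^*(D+\omega^2D^{-1})^{-1}M,\qquad
\chi^0(\ri\omega)=-2M^*(D+2K+\omega^2D^{-1})^{-1}M .
\]
The resolvent formula therefore gives, both on $\cY$ and on $L^\infty$,
\begin{equation}\label{eq:RPA}
\big(1-\lambda v\cP^0(\ri\omega)\big)^{-1}=1+\lambda v\chi^0(\ri\omega).
\end{equation}
The RPA screened interaction is $W^0=gv\,\delta_0+g\lambda\,v\chi^0v$. We denote by $\chi^0_{\rm st}$ the value of $\chi^0(\ri\omega)$ at $\omega=0$.

Let $\cF_B$ be the bosonic Fock space over $\fk$, with annihilation operators $a_\alpha$ in a real orthonormal basis. The RPA correlation energy is $E_\RPA=\inf\sigma(H_B)$, where
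\[
H_B=\dG(D)+\cQ(a),\qquad
\cQ(a)=\sum_{\alpha,\alpha'}K_{\alpha\alpha'}\Big(a_\alpha^*a_{\alpha'}+\tfrac12a_\alpha^*a^*_{\alpha'}+\tfrac12a_\alpha a_{\alpha'}\Big).
\]

\section{The GW approximation and its accuracy}\label{sec:GW}

\subsection{The GW equations}

Let $\cA$ be the Banach space of operator-valued measures $\Sigma=\Sigma_\infty\delta_0+\Sigma_c(\tau)\,\rd\tau$ with finite norm
\[
\|\Sigma\|_\cA=\|\Sigma_\infty\|+\int_0^\infty\|\Sigma_c(\tau)\|\,\rd\tau+\int_{-\infty}^0\|\Sigma_c(\tau)\|_{\fS_1}\,\rd\tau .
\]

\begin{definition}[Fully self-consistent GW equations]
Find $\Sigma^\SC\in\cA$ such that
\begin{subequations}\label{eq:GW}
\begin{align}
G^\SC&=G_0+G_0*\Sigma^\SC*G^\SC,\qquad\gamma^\SC=G^\SC(0^-),\label{eq:GWa}\\
\cP(\tau)[f,f']&=\Tr\big(\overline f\,G^\SC(\tau)\,f'\,G^\SC(-\tau)\big),\label{eq:GWb}\\
\chi&=\cP+\lambda\,\chi*(v\cP),\label{eq:GWc}\\
\Sigma^\SC&=\big(\lambda v\rho_{\gamma^\SC-P}+gX[\gamma^\SC]\big)\delta_0-g\lambda\,G^\SC\circ v\chi v .\label{eq:GWd}
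\end{align}
\end{subequations}
\end{definition}

These are Hedin's GW equations at zero temperature, with the Hartree and exchange terms updated as well. Inserting $G_0$ in \eqref{eq:GWb}--\eqref{eq:GWd} yields $\cP^0$, $\chi^0$ and the G$_0$W$^0$ self-energy
\begin{equation}\label{eq:S00}
\Sigma^{00}(z)=gX[P]+\Sigma_+^{00}(z)+\Sigma_-^{00}(z),\qquad
\Sigma_+^{00}(z)=g\lambda\,\cM^*\frac{Q}{z-h-\Omega}\cM,\qquad
\Sigma_-^{00}(z)=g\lambda\,\cM^*\frac{P}{z-h+\Omega}\cM .
\end{equation}
Here $\cM:\cH_1\to\cH_1\otimes\fk$ is given by $(\cM f)(x)=f(x)Sm_x$. The operators $h$, $P$ and $Q$ act on the first factor, and $\Omega$ acts on the second. The function $\Sigma^{00}$ is analytic outside $\{E\in\R:|E|\ge3\kappa/2\}$.

A self-energy $T$ changes the density matrix, to first order, by
\[
\cR[T]=\frac1{2\pi}\int_\R G_0(\ri\omega)T(\ri\omega)G_0(\ri\omega)\,\rd\omega .
\]
The resulting change of the Hartree potential is of the same order as $\Sigma^{00}$, so it must be kept. It is itself screened.

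\begin{definition}[One-shot GW self-energy]
We set
\[
\Sigma^{(1)}(z)=\Sigma^{00}(z)+u^{00},\qquad
u^{00}=(1+\lambda v\chi^0_{\rm st})\,\lambda v\rho_{\cR[\Sigma^{00}]}\in L^\infty(\R^3,\R).
\]
\end{definition}

The operator $\Sigma^{(1)}$ is computed from the Hartree solution alone. Static corrections of the type $u^{00}$ are used in practice; see~\cite{Bruneval} and the references therein.

\subsection{Accuracy of the one-shot approximation}

In the next three theorems and in Theorem~\ref{th:sc}, we assume Hyp.~1, Hyp.~2 and $g\le g_0$, where $g_0>0$ depends only on $v_{\rm ext}$, $n$, $\lambda_0$, $\kappa_0$ and $\delta$. The first result shows that the many-body assumptions of~\cite{CGS} hold in this regime (see Section~\ref{sec:proof_ground} for the proof).

\begin{theorem}[Ground state and stability]\label{th:ground}
The energy $E_N^0$ is a simple eigenvalue of $H_N$, at distance at least $\kappa/2$ from the rest of the spectrum. Moreover,
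\[
E_N^0-E_{N-1}^0<-\frac\kappa4,\qquad E_{N+1}^0-E_N^0>\frac\kappa4,\qquad
|E_N^0-E_\HF-E_\RPA|\le Cg .
\]
\end{theorem}

Our main result is the following. It is proved in Sections~\ref{sec:motion} and~\ref{sec:proof_sigma}.

\begin{theorem}[Accuracy of the GW self-energy]\label{th:sigma}
For all $z\in\cD_\delta$, the operator $G(z)$ is a bijection from $\cH_1$ onto $H^2(\R^3)$, the exact self-energy $\Sigma(z)$ extends to a bounded operator on $\cH_1$, and
\begin{equation}\label{eq:main}
\big\|\Sigma(z)-\Sigma^{(1)}(z)\big\|\le Cg^2 .
\end{equation}
In addition,
\begin{equation}\label{eq:density}
\big\|\gamma-P-\cR[\Sigma^{(1)}]\big\|_*+\big\|\lambda v\rho_{\gamma-P}-u^{00}\big\|_{L^\infty}\le Cg^2 .
\end{equation}
\end{theorem}

\begin{remark}
In~\cite{Hedin,CGS}, the self-energy is defined relative to the Hartree potential of the exact density. By~\eqref{eq:density}, this self-energy equals $\Sigma^{00}(z)+O(g^2)$.
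\end{remark}

The next theorem concerns the quantities that the method was designed to compute (see Section~\ref{sec:proof_energies} for the proof).

\begin{theorem}[Addition and removal energies]\label{th:energies}
Let $\varepsilon\in(-3\kappa/2,3\kappa/2)$ be an eigenvalue of $h$, with multiplicity $\nu$ and eigenprojector $\pi$. Let $\cC\subset\cD_\delta$ be a circle centered at $\varepsilon$ that encloses no other point of $\cS$. Let $t_1\le\dots\le t_\nu$ be the eigenvalues of $\pi\Sigma^{(1)}(\varepsilon)\pi$ on $\Ran\pi$. Then the spectrum of $\cL$ inside $\cC$ consists of eigenvalues $e_1\le\dots\le e_\nu$, each repeated $q$ times, and
\[
|e_i-\varepsilon-t_i|\le Cg^2,\qquad1\le i\le\nu .
\]
\end{theorem}

For instance, if $\lambda$ is fixed and $\varepsilon_n$ is simple, then as $q\to\infty$,
\begin{equation}\label{eq:IP}
E_N^0-E_{N-1}^0=\varepsilon_n+\langle\phi_n,\Sigma^{(1)}(\varepsilon_n)\phi_n\rangle+O(q^{-2}).
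\end{equation}
The analogous formula holds for $E_{N+1}^0-E_N^0$ when $\varepsilon_{n+1}$ is a simple discrete eigenvalue.

\begin{remark}
As a consistency check, evaluate the correction in~\eqref{eq:IP} on the unit torus, with $n=\lambda=1$, kinetic energy $p^2$ and a bounded interaction $v$. The result is
\[
-g\widehat v(0)-g\sum_{p\ne0}\frac{p^2\,\widehat v(p)^2}{\Omega_p(\Omega_p+p^2)},\qquad\Omega_p=\sqrt{p^4+2p^2\widehat v(p)} .
\]
This agrees with the binding energy of the Bose gas found by Nam~\cite{Nam}.
\end{remark}

The dynamical part of GW cannot be dropped, and the rate in~\eqref{eq:main} cannot be improved. This is the content of the following statement, proved in Section~\ref{sec:proof_sharp}.

\begin{proposition}[Optimality]\label{prop:sharp}
Fix $\lambda$ satisfying Hyp.~1 and Hyp.~2. There is $c>0$, depending on $\lambda$, such that for all large $q$,
\[
\inf_{B\in\cB(\cH_1)}\ \sup_{\omega\in\R}\|\Sigma(\ri\omega)-B\|\ge\frac cq,\qquad
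\sup_{\omega\in\R}\|\Sigma(\ri\omega)-\Sigma^{(1)}(\ri\omega)\|\ge\frac c{q^2}.
\]
\end{proposition}

\subsection{Well-posedness and accuracy of self-consistent GW}

We now turn to the system~\eqref{eq:GW}. The proof of the next theorem is given in Section~\ref{sec:proof_sc}.

\begin{theorem}[Self-consistent GW]\label{th:sc}
There is $r>0$, independent of $g$ and $q$, with the following properties.
\begin{enumerate}[(i)]
\item All terms of~\eqref{eq:GW} are well defined on the ball $\|\Sigma^\SC\|_\cA\le r$, and~\eqref{eq:GW} has exactly one solution in this ball. It is the limit of the iteration~\eqref{eq:iteration} below, which converges geometrically.
\item The Laplace transform of this solution exists for $|\operatorname{Re}z|\le3\kappa/2-\delta$. In this strip, $\|\Sigma^\SC(z)-\Sigma^{(1)}(z)\|\le Cg^2$. In particular, at all points of the strip that belong to $\cD_\delta$,
\[
\|\Sigma^\SC(z)-\Sigma(z)\|\le Cg^2 .
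\]
\item In the setting of Theorem~\ref{th:energies}, every pole of $(z-h-\Sigma^\SC(z))^{-1}$ inside $\cC$ is within $Cg^2$ of one of the exact energies $e_i$. Conversely, every $e_i$ is within $Cg^2$ of such a pole.
\end{enumerate}
\end{theorem}

\begin{remark}
The same proof applies when $\chi$ or the exchange term is frozen at its initial value, and so covers the GW$^0$ scheme. Uniqueness is only local. GW-type equations are known to have several solutions in simple models~\cite{Tandetzky}, and Theorem~\ref{th:sc} singles out a solution that approximates the Schr\"odinger equation.
\end{remark}

\section{Conclusion}

We have derived the GW approximation from the many-body Schr\"odinger equation for closed-shell Coulomb molecules, in a regime where screening is of order one. The one-shot and the self-consistent versions both reproduce the self-energy and the excitation energies near the Fermi level up to $O(g^2)$, so self-consistency only matters at the order of the vertex corrections. Our constants are not uniform in the number $n$ of occupied orbitals. An error bound for extended systems, or for neutral molecules with $q=2$, remains open.

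\section{Proofs}\label{sec:proofs}

\subsection{Particles, holes and auxiliary bosons}

Let $(\zeta_j)$ be a real orthonormal basis of $\Ran Q$. The letters $j$, $k$ and $s$ always label unoccupied orbitals, occupied orbitals and spins. The pairs $\alpha=(j,k)$ label a basis of $\fk$. We split $\psi_s=\psi_s^++\psi_s^-$, where
\[
\psi_s^+(x)=\sum_j\zeta_j(x)c_{js},\qquad\psi_s^-(x)=\sum_k\phi_k(x)c_{ks}.
\]
The fields $\eta_{+s}=\psi_s^+$ and $\eta_{-s}=(\psi_s^-)^*$ annihilate a particle and a hole, and both vanish on $\Phi_0$. Let $\cN_+$ and $\cN_-$ be the corresponding number operators, and set
\[
\fd(B)=\dG(PBP+QBQ)-q\Tr(PB),\qquad\cK=\fd(h),\qquad b_{jk}=q^{-1/2}\sum_sc_{ks}^*c_{js}.
\]
In terms of the fields $\eta$, the operator $\cK$ is the second quantization of $|h|$. Hence $\cK\ge\frac\kappa2(\cN_++\cN_-)$. With $b^*(\xi)=\sum_\alpha\xi_\alpha b^*_\alpha$, the fluctuation of the electrostatic potential is
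\begin{equation}\label{eq:F}
F(x):=q^{-1/2}\big(\dG(v_x)-q(v\rho_P)(x)\big)=F_b(x)+q^{-1/2}\fd(v_x),\qquad F_b(x)=b(m_x)+b^*(m_x).
\end{equation}

Wick's theorem relative to $\Phi_0$ shows that $H-E_\HF$ is the normal-ordered form of $\dG(h+gX[P])$ plus the normal-ordered interaction. Since $QhP=0$, this reads
\begin{equation}\label{eq:wick}
H=E_\HF+\cK+\cQ(b)+\beta H_1+gH_2,
\end{equation}
where $\cQ(b)$ is $\cQ(a)$ with $a$ replaced by $b$, and where, with $\xi_X=(QX[P]\phi_k)_k$ and $\sigma,\sigma'\in\{+,-\}$,
\begin{align*}
H_1&=b^*(\xi_X)+\sum_{\sigma,s}\sigma\int\eta_{\sigma s}^*(y)\,b^*(m_y)\,\eta_{\sigma s}(y)\,\rd y+\text{h.c.},\\
H_2&=\fd(X[P])+\frac12\sum_{\sigma,\sigma',s,s'}\sigma\sigma'\iint v(x-y)\,\eta^*_{\sigma s}(x)\eta^*_{\sigma's'}(y)\eta_{\sigma's'}(y)\eta_{\sigma s}(x)\,\rd x\,\rd y .
\end{align*}

We now enlarge the Hilbert space to $\cG=\cF\otimes\cF_B$, and identify $\cF$ with the subspace without bosons. Let $\cN_a$ be the number of bosons, and put
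\[
\cN=1+\cN_++\cN_-+2\cN_a,\qquad\KK=\cK+\dG(D).
\]
These two operators commute, and $\cN\le C(\KK+1)$. Hamiltonians are always restricted to one of the \emph{three sectors} with $N-1$, $N$ or $N+1$ electrons, in which $\cN_\pm\le Cq$. The words \emph{even} and \emph{odd} refer to the parity $(-1)^{\cN_-+\cN_a}$. Thus $a$, $b$, $\psi^-$ and $H_1$ are odd, while $\psi^+$, $\fd(B)$ and $\cQ$ are even.

We use the following terminology, in which all bounds are uniform in $g$, $q$ and the point $x$.
\begin{itemize}
\item An operator $B$ from $\mathcal X\otimes\cG$ to $\mathcal X'\otimes\cG$, where $\mathcal X$ and $\mathcal X'$ are Hilbert spaces, is \emph{tame} if, for some fixed $p$, it changes $\cN$ by at most $p$ and $\|B\cN^{-p}\|\le C$. Sums, products, adjoints and tensor products with the identity preserve tameness.
\item A vector $\Phi$ is \emph{localized} if $\|\cN^p\Phi\|\le C_p$ for all $p$. It is \emph{regular} if $(\KK+1)^{1/2}\Phi$ is localized.
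\end{itemize}

The Cauchy--Schwarz inequality in $s$ gives $\|b_{jk}\Phi\|^2\le\sum_s\|c_{js}\Phi\|^2$. Therefore
\begin{equation}\label{eq:columns}
\sum_{\sigma,s}\int\|\eta_{\sigma s}(x)\Phi\|^2\,\rd x+\sum_\alpha\|a_\alpha\Phi\|^2+\sum_\alpha\|b_\alpha\Phi\|^2\le C\|\cN^{1/2}\Phi\|^2 .
\end{equation}
In other words, the column operators $\boldsymbol\eta$, $\mathbf a=(a_\alpha)_\alpha$ and $\mathbf b=(b_\alpha)_\alpha$ are tame, and each costs a factor $\cN^{1/2}$. We have $\sum K_{\alpha\alpha'}b_\alpha^*b_{\alpha'}=\mathbf b^*(K\otimes1)\mathbf b$, and $\sum K_{\alpha\alpha'}b_\alpha b_{\alpha'}$ is the contraction of $(1\otimes\mathbf b)\mathbf b$ with the vector $K\in\fk\otimes\fk$. It follows that $\lambda^{-1}\cQ(b)$ and $H_1$ are tame, and that
\begin{equation}\label{eq:formbounds}
\pm\cQ(b)\le C\|K\|_{\fS_2}\cN,\qquad\pm H_1\le C\big(\|\xi_X\|+\sup_y\|m_y\|\big)\cN^{3/2}.
\end{equation}
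Next, $\sum_s\int\|\nabla\eta_{\sigma s}(x)\Phi\|^2\rd x\le C\|\cK^{1/2}\Phi\|^2$. Hardy's inequality then gives
\begin{equation}\label{eq:singular}
\|\fd(v_x)\Phi\|\le C\|(\cN_++\cN_-)^{1/2}\cK^{1/2}\Phi\|,\qquad
\|H_2\Phi\|\le C\|\cN^{3/2}(\cK+1)^{1/2}\Phi\|.
\end{equation}
In particular, in the three sectors,
\begin{equation}\label{eq:Fbound}
\|F(x)\Phi\|\le C\|(\KK+1)^{1/2}\Phi\|.
\end{equation}

\subsection{An a priori lower bound}

\begin{lemma}\label{lem:coercive}
In the three sectors of $\cF$, we have $H-E_\HF\ge\frac12\cK-C$.
\end{lemma}

\begin{proof}
Let $I(w)$ be the sum of the last three terms of~\eqref{eq:wick}, with $v$ replaced by $w$ and $P$ unchanged. This is linear in $w$. For $\ell\ge1$, write $v=w_1+w_2$ with $w_2(x)=\re^{-\ell|x|}/|x|$.

The function $w_1$ is nonnegative and of positive type, and $w_1(0)=\ell$. Let $\widehat\rho$ be the density operator and $\widehat N$ the number of electrons. By Wick's theorem,
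\[
0\le\frac g2\iint w_1(x-y)(\widehat\rho-q\rho_P)(x)(\widehat\rho-q\rho_P)(y)
=I(w_1)+\frac{g\ell}2\widehat N-\frac\lambda2\iint|P(x,y)|^2w_1(x-y).
\]
Hence $I(w_1)\ge-C\ell$.

For $w_2$, we use $\|w_2\|_{L^2}\le C\ell^{-1/2}$ and $\|w_2\|_{L^1}\le C\ell^{-2}$. Since the $\phi_k$ are bounded, the quantities $\|K\|_{\fS_2}$, $\sup_y\|m_y\|$ and $\|X[P]\|_{\fS_2}$ formed with $w_2$ are $O(\ell^{-1/2})$. In the three sectors of $\cF$ we have $\beta\cN^{1/2}+g\cN\le C$. By~\eqref{eq:formbounds}, all terms of $I(w_2)$ except the quartic one are therefore at least $-C\ell^{-1/2}\cN$.

In the quartic term, the contributions with $\sigma=\sigma'$ are nonnegative. The others are at least
\[
-g\sup_x\|Pw_2(\cdot-x)P\|\,\cN_+\cN_-\ge-C\|\rho_P\|_{L^\infty}\|w_2\|_{L^1}\cN\ge-C\ell^{-2}\cN .
\]
Thus $I(w_2)\ge-C\ell^{-1/2}(\cK+1)$. It remains to fix $\ell$ large enough.
\end{proof}

\subsection{Exchanging pairs and bosons}

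Define
\[
\cT=\sum_\alpha(a_\alpha^*b_\alpha-b_\alpha^*a_\alpha),\qquad U_t=\re^{t\cT},\qquad U=U_{\pi/2}.
\]
The operator $\cT$ is tame and antisymmetric, and it commutes with $\cN$. So $U_t$ is a well-defined unitary operator, and conjugation by $U_t$ preserves tameness. It commutes with the number of electrons, with $SU(q)$ and with parity. It also commutes with $\KK$, because conjugation by $\re^{\ri t\KK}$ replaces $\xi$ by $\re^{\ri tD}\xi$ in both $a^*(\xi)$ and $b^*(\xi)$.

\begin{lemma}\label{lem:swap}
The operator $q\,(U\mathbf bU^*-\mathbf a)$ is tame. Moreover,
\begin{equation}\label{eq:HH}
\HH:=U\big(H-E_\HF+\dG(D)\big)U^*=\HH_0+\beta V_1+gV_2,\qquad\HH_0:=\cK+H_B .
\end{equation}
Here $V_1$ is tame, odd and $SU(q)$-invariant, and $\|V_2\Phi\|\le C\|\cN^p(\KK+1)^{1/2}\Phi\|$ for some fixed $p$.
\end{lemma}

\begin{proof}
The anticommutation relations give $[b_\alpha,b_{\alpha'}]=0$ and
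\[
[b_{jk},b^*_{j'k'}]=\delta_{jj'}\delta_{kk'}-\frac1q\sum_s\big(\delta_{kk'}c^*_{j's}c_{js}+\delta_{jj'}c_{k's}c^*_{ks}\big).
\]
Hence $[\cT,\mathbf a]=-\mathbf b$ and $[\cT,\mathbf b]=\mathbf a-q^{-1}\mathbf y$, where
\[
y_{jk}=\sum_{j',s}c^*_{j's}\,a_{j'k}\,c_{js}+\sum_{k',s}c_{k's}\,a_{jk'}\,c^*_{ks}.
\]
Each of these two terms consists of $\boldsymbol\eta$ and $\mathbf a$, followed by the adjoint of $\boldsymbol\eta$. So $\mathbf y$ is tame by~\eqref{eq:columns}. On each eigenspace of $\cN$ all these operators are bounded, and we can solve the linear system satisfied by $U_t\mathbf aU_t^*$ and $U_t\mathbf bU_t^*$. This gives
\[
U\mathbf bU^*=\mathbf a-\frac1q\int_0^{\pi/2}\sin t\;U_t\,\mathbf y\,U_t^*\,\rd t ,
\]
which is the first claim. Since $\|K\|_{\fS_2}\le C\lambda$, the operator $U\cQ(b)U^*-\cQ(a)$ is $\lambda/q=g$ times a tame operator. We conclude from~\eqref{eq:wick} and~\eqref{eq:singular}, with $V_1=UH_1U^*$.
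\end{proof}

We next collect what we need about $H_B$.

\begin{lemma}\label{lem:bog}
We have $|E_\RPA|\le C$. There is a parity-preserving unitary operator $\BB$ on $\cF_B$ such that, for real $\xi\in\fk$,
\[
\BB^*H_B\BB=E_\RPA+\dG(\Omega),\qquad
\BB^*\big(a(\xi)+a^*(\xi)\big)\BB=a(S\xi)+a^*(S\xi).
\]
It satisfies $\|\cN^p\BB^{\pm1}\cN^{-p}\|\le C_p$ for all $p\ge0$. If $(1+|t|)|\vartheta(t)|\le C$ on the spectrum of $\HH_0$ in one of the three sectors, then in this sector $\vartheta(\HH_0)$ maps into the domain of $\KK$, and
\begin{equation}\label{eq:smoothing}
\|\cN^p(\KK+1)^{1/2}\vartheta(\HH_0)\Phi\|\le C_p\|\cN^{2p+1}\Phi\| .
\end{equation}
\end{lemma}

\begin{proof}
The operator $(D+K)^{-1/2}K(D+K)^{-1/2}$ has norm at most $\|K\|/(\kappa+\|K\|)\le1-1/C$. This operator and $K(D+K)^{-1/2}$ have Hilbert--Schmidt norms at most $C$. Under these conditions, \cite[Theorems~1 and~2]{NNS} state that $-C\le E_\RPA\le0$, and that $H_B$ is diagonalized by a unitarily implemented Bogoliubov transformation. They also bound by $C$ the norm of this transformation and the Hilbert--Schmidt norm of its off-diagonal part.

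Such a transformation is unique up to a unitary operator on $\fk$. In the variables $a+a^*$ and $\ri(a-a^*)$, the quadratic form of $H_B$ splits into $D+2K$ and $D$. The identities $S(D+2K)S^*=\Omega=(S^*)^{-1}DS^{-1}$ then identify the transformation.

The operators $\BB^{\pm1}\cN\BB^{\mp1}$ are quadratic, with bounded one-body kernels and Hilbert--Schmidt pairing kernels. They change $\cN$ by at most $4$ and are bounded relative to $\cN$. Taking powers gives the bound on $\cN^p\BB^{\pm1}\cN^{-p}$ for integer $p$, and interpolation gives the other values.

Since $\BB^*\HH_0\BB$ commutes with $\cN$, we get $\|\cN^p\vartheta(\HH_0)\Phi\|\le C_p\|\cN^p\Phi\|$. We also get $\|\cN\Phi\|\le C\|(\HH_0+C)\Phi\|$. The identity $\KK=\HH_0-\cQ(a)$ then shows that $\|\KK\vartheta(\HH_0)\|\le C$, and~\eqref{eq:smoothing} follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ground}}\label{sec:proof_ground}

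\paragraph{Comparison of the spectra.}
By Lemmas~\ref{lem:coercive} and~\ref{lem:bog}, there is a constant $C_0$ such that $\HH+C_0$ and $\HH_0+C_0$ are both at least $\cN/C$ in the three sectors. On the subspace $\cN>L$, both inverses are therefore $O(L^{-1/2})$. On the subspace $\cN\le L$, we use the resolvent formula, \eqref{eq:HH} and~\eqref{eq:smoothing}. This gives, for some fixed $p$ and every $L\ge1$,
\begin{equation}\label{eq:nrc}
\big\|(\HH+C_0)^{-1}-(\HH_0+C_0)^{-1}\big\|\le C\big(g^{1/2}L^p+L^{-1/2}\big).
\end{equation}
The left-hand side thus tends to zero with $g$, uniformly in $q$. On bounded intervals, the spectra of $\HH$ and $\HH_0$ are then arbitrarily close. Their spectral projectors have equal ranks for any bounded contour that stays a fixed distance away from $\sigma(\HH_0)$.

The spectrum of $\HH_0-E_\RPA$ can be read off Lemma~\ref{lem:bog}, since $\Omega\ge\kappa$.
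\begin{itemize}
\item With $N$ electrons, $0$ is a simple eigenvalue and the rest of the spectrum lies in $[\kappa,\infty)$. The eigenvector $\Xi_0=\Phi_0\otimes\BB|0\rangle$ is an even singlet, and it is regular by Lemma~\ref{lem:bog}.
\item With $N+1$ electrons, the operator is the direct sum of $q$ copies of $h|_{\Ran Q}$ and of an operator that is at least $3\kappa/2$.
\item With $N-1$ electrons, the same holds with $-h|_{\Ran P}$ in place of $h|_{\Ran Q}$.
\end{itemize}
In each sector, $\HH$ is unitarily equivalent to the direct sum of $H-E_\HF$ and of an operator whose spectrum starts $\kappa$ higher. The latter comes from the states containing auxiliary bosons. For small $g$, we deduce that $E_N^0$ is simple, with a gap at least $\kappa/2$, and that
\begin{equation}\label{eq:spectrum}
E:=E_N^0-E_\HF=E_\RPA+o(1),\qquad E^0_{N\pm1}-E_N^0=\frac\kappa2+o(1).
\end{equation}
Moreover, with $N\pm1$ electrons, the spectrum of $\pm(\HH-E)$ lies within $\delta/2$ of $\cS$, and so does $\sigma(\cL)$. Finally, for a circle $\cC$ as in Theorem~\ref{th:energies}, the spectral projector of $\cL$ inside $\cC$ has rank $\nu q$.

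\paragraph{Expansion of the ground state.}
The vector $V_1\Xi_0$ is odd, hence orthogonal to $\Xi_0$. So $\Xi_1=-(\HH_0-E_\RPA)^{-1}V_1\Xi_0$ is well defined, and it is an odd regular singlet by~\eqref{eq:smoothing}. The vector $\Xi=\Xi_0+\beta\Xi_1$ satisfies $\|\Xi\|^2=1+O(g)$ and
\[
(\HH-E_\RPA)\Xi=\beta^2V_1\Xi_1+gV_2\Xi=O(g).
\]
Because of the spectral gap, it follows that $|E-E_\RPA|\le Cg$, and that $\|U\Psi-\Xi\|\le Cg$ for a suitable phase of $\Psi$. This completes the proof of Theorem~\ref{th:ground}.

We also have $\|(\HH-E)(U\Psi-\Xi)\|\le Cg$. Lemma~\ref{lem:coercive} then yields
\begin{equation}\label{eq:Psi}
\Psi=\Psi_0+\beta\Psi_1+\Psi_2,\qquad\|(\KK+1)^{1/2}\Psi_2\|\le Cg .
\end{equation}
Here $\Psi_0=U^*\Xi_0$ is an even regular singlet, $\Psi_1=U^*\Xi_1$ is an odd regular singlet, and $\Psi_2$ is a singlet.

\subsection{The equation of motion}\label{sec:motion}

In this section we write $\psi=\psi_1$ and $\psi^\pm=\psi_1^\pm$. We have
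\[
[H,\psi^*(x)]=h\psi^*(x)+\beta\psi^*(x)F(x),\qquad[\psi(x),H]=h\psi(x)+\beta F(x)\psi(x).
\]
Hence $\cL A=Ah+\beta J$ on $H^2(\R^3)$, where $J=J_+\oplus J_-$ and
\[
J_+f=\int f(x)\,\psi^*(x)F(x)\Psi\,\rd x,\qquad J_-f=\int f(x)\,F(x)\psi(x)\Psi\,\rd x .
\]
We show below that $J_+$ is bounded and $J_-$ is Hilbert--Schmidt. It follows that
\[
(z-\cL)^{-1}A=AG_0(z)+\beta(z-\cL)^{-1}JG_0(z).
\]
Using this identity, its adjoint and $A^*A=1$, we obtain the exact formula
\begin{equation}\label{eq:T}
G=G_0+G_0TG_0,\qquad T(z)=\beta A^*J+T_+(z)+T_-(z),\qquad T_\pm(z)=\beta^2J_\pm^*(z-\cL)^{-1}J_\pm .
\end{equation}
Since $\Psi$ is real up to a phase, the kernel of $A^*J$ at $(y,x)$ is the expectation in $\Psi$ of
\[
\{\psi(y),\psi^*(x)F(x)\}=\delta(x-y)F(x)-q^{-1/2}v(x-y)\psi^*(x)\psi(y).
\]
Therefore
\begin{equation}\label{eq:static}
\beta A^*J=\lambda v\rho_{\gamma-P}+gX[\gamma].
\end{equation}
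The key estimate concerns the dynamical part.

\begin{proposition}\label{prop:dyn}
For all $z\in\cD_\delta$,
\[
\|T_+(z)-\Sigma_+^{00}(z)\|+\|T_-(z)-\Sigma_-^{00}(z)\|_{\fS_1}\le Cg^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on singlets.} Let $\Phi$ be a singlet, and let $B=\cN^p$ or $B=\cN^p(\KK+1)^{1/2}$. By spin symmetry, $\|B\eta_{\sigma s}(x)\Phi\|$ does not depend on $s$. Annihilating a particle or a hole lowers both $\cN$ and $\KK$. Averaging over $s$, we get
\begin{equation}\label{eq:singlet}
\int\|B\eta_{\sigma1}(x)\Phi\|^2\,\rd x\le\frac1q\,\|\cN_\sigma^{1/2}B\Phi\|^2 .
\end{equation}
For $\Phi_\cdot\in L^2(\R^3,\cG)$, write $\psi^*[\Phi_\cdot]=\int\psi^*(x)\Phi_x\,\rd x$, and similarly for $\psi^\pm$. Assume that every $\Phi_x$ is a singlet. It then has $n$ electrons of spin $1$, so that
\begin{equation}\label{eq:creation}
\|\psi^*[\Phi_\cdot]\|+\|\psi^{+*}[\Phi_\cdot]\|\le C\|\Phi_\cdot\|,\qquad
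\|\cN^p\psi^{-*}[\Phi_\cdot]\|\le Cq^{-1/2}\|\cN^{p+1/2}\Phi_\cdot\| .
\end{equation}
The second bound follows from~\eqref{eq:singlet}, since $\psi^{-*}[\Phi_\cdot]=\sum_kc_{k1}^*\int\phi_k(x)\Phi_x\,\rd x$.

Next, we compute
\[
[\cT,c^*_{j1}]=q^{-1/2}\sum_kc^*_{k1}a^*_{jk},\qquad[\cT,c_{k1}]=-q^{-1/2}\sum_ja^*_{jk}c_{j1}.
\]
Each right-hand side annihilates a hole or a particle of spin $1$. On singlets it therefore gains a second factor $q^{-1/2}$, by~\eqref{eq:singlet}. Since $U_t$ preserves singlets and commutes with $\cN$, Duhamel's formula gives, for singlets $\Phi_x$ and $\Phi$,
\begin{equation}\label{eq:Upsi}
\begin{aligned}
\big\|U\psi^{+*}[U^*\Phi_\cdot]-\psi^{+*}[\Phi_\cdot]\big\|&\le Cq^{-1}\|\cN\Phi_\cdot\|,\\
\big\|\cN^p(Uc_{k1}U^*-c_{k1})\Phi\big\|&\le C_pq^{-1}\|\cN^{p+1}\Phi\|.
\end{aligned}
\end{equation}

\emph{Step 2: expansion of $J_\pm$.} Let $F_a(x)=a(m_x)+a^*(m_x)$, and define
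\[
Y_+f=\psi^{+*}[fF_a\Xi_0],\qquad Y_-f=\int f(x)F_a(x)\psi^-(x)\Xi_0\,\rd x .
\]
We claim that
\begin{equation}\label{eq:Jexp}
UJ_\pm=Y_\pm+q^{-1/2}Y'_\pm+q^{-1}Y''_\pm,\qquad\|\cN^pY_\pm\|+\|\cN^pY'_\pm\|+\|Y''_\pm\|\le C_p ,
\end{equation}
where the ranges of $Y_\pm$ and $Y'_\pm$ have opposite parities. Here and in Step~3, the norms are operator norms for the sign $+$ and Hilbert--Schmidt norms for the sign $-$.

For $J_+$, insert~\eqref{eq:F} and~\eqref{eq:Psi}. The operators $F_b(x)$ and $\fd(v_x)$ preserve singlets, and they map regular vectors to localized vectors, uniformly in $x$. By~\eqref{eq:Fbound} and~\eqref{eq:creation}, the contribution of $\Psi_2$ is $O(g)$. The bounds~\eqref{eq:creation} then give, for $\|f\|\le1$,
\[
J_+f=\psi^{+*}[fF_b\Psi_0]+\Big\{\psi^{-*}[fF_b\Psi_0]+\psi^{+*}\big[f\big(\beta F_b\Psi_1+q^{-1/2}\fd(v_\cdot)\Psi_0\big)\big]\Big\}+O(q^{-1}).
\]
The first term is odd. The term in braces is even, and it is $q^{-1/2}$ times a localized vector. By Lemma~\ref{lem:swap}, $q(UF_b(x)U^*-F_a(x))$ is tame. Together with~\eqref{eq:Upsi}, this shows that $U$ maps the first term to $Y_+f+O(q^{-1})$.

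The Hilbert--Schmidt norm of $J_-$ is the norm of $x\mapsto F(x)\psi(x)\Psi$ in $L^2(\R^3,\cG)$. Each $c_{k1}$ is bounded, and it raises $\cN$ by $1$ and $\KK$ by $|\varepsilon_k|\le C$. Together with~\eqref{eq:singlet} and $\cN_+\le Cq$, this gives
\[
\int\|(\KK+1)^{1/2}\psi(x)\Psi_2\|^2\,\rd x\le C\|(\KK+1)^{1/2}\Psi_2\|^2\le Cg^2 .
\]
So the contribution of $\Psi_2$ is again $O(g)$, by~\eqref{eq:Fbound}. By~\eqref{eq:singlet}, the functions $q^{1/2}\psi^+\Psi_0$ and $q^{1/2}\psi^+\Psi_1$ are regular in $L^2(\R^3,\cG)$. Hence, in this space,
\[
F\psi\Psi=F_b\psi^-\Psi_0+\Big\{F_b\psi^+\Psi_0+\beta F_b\psi^-\Psi_1+q^{-1/2}\fd(v_\cdot)\psi^-\Psi_0\Big\}+O(q^{-1}).
\]
The first term is even. The term in braces is odd, and it is $q^{-1/2}$ times a localized function. By Lemma~\ref{lem:swap} and~\eqref{eq:Upsi}, $U$ maps the first term to $F_a\psi^-\Xi_0+O(q^{-1})$. This proves~\eqref{eq:Jexp}.

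\emph{Step 3: expansion of the resolvent.} Fix a sign and drop it from the notation. In the sector with $N\pm1$ electrons, let
\[
\LL=\pm(\HH-E),\qquad\LL_0=\pm(\HH_0-E_\RPA),\qquad R=(z-\LL)^{-1},\qquad R_0=(z-\LL_0)^{-1}.
\]
By Section~\ref{sec:proof_ground}, $\|R\|\le C$ on $\cD_\delta$. The operators $R_0$ and $R_0^*$ preserve parity and satisfy~\eqref{eq:smoothing}, uniformly on $\cD_\delta$. On regular vectors, $V:=\LL-\LL_0$ equals $\pm\beta V_1+O(g)$. With $Z=Y+q^{-1/2}Y'$, we therefore have $\|VR_0Z\|+\|VR_0^*Z\|\le Cq^{-1/2}$. The resolvent formula gives
\begin{align*}
\beta^{-2}T_\pm(z)=(UJ)^*R(UJ)&=Z^*R_0Z+Z^*R_0VR_0Z+(VR_0^*Z)^*R(VR_0Z)+O(q^{-1})\\
&=Y^*R_0Y+q^{-1/2}\big(Y^*R_0Y'+Y'^*R_0Y\big)\pm\beta\,Y^*R_0V_1R_0Y+O(q^{-1}).
\end{align*}
For the sign $-$, each error term contains two Hilbert--Schmidt factors, so the errors are bounded in $\fS_1$. The three middle terms vanish by parity. Since $\beta^2/q=g^2$, we obtain
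\[
T_\pm(z)=g\lambda\,Y_\pm^*R_0Y_\pm+O(g^2).
\]

\emph{Step 4: the leading term.} By Lemma~\ref{lem:bog}, $\BB^*F_a(x)\Xi_0=\Phi_0\otimes a^*(Sm_x)|0\rangle$. So $\BB^*Y_+f$ contains one particle of spin $1$, no hole and one boson. Such states form a copy of $\Ran Q\otimes\fk$, in which $\BB^*Y_+=Q\cM$ and $\BB^*\LL_0\BB=h+\Omega$. In the same way, $\BB^*Y_-=P\cM$ in a copy of $\Ran P\otimes\fk$, on which $\BB^*\LL_0\BB=h-\Omega$. Comparing with~\eqref{eq:S00}, we find $g\lambda\,Y_\pm^*R_0Y_\pm=\Sigma_\pm^{00}(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sigma}}\label{sec:proof_sigma}

It remains to determine the static part~\eqref{eq:static}. Let $\fT$ be the space of functions $B=B'+B''$ on $\ri\R$ such that
\begin{itemize}
\item $B'$ extends to a bounded continuous $\cB(\cH_1)$-valued function on $\{\operatorname{Re}z\le0\}$, analytic in the interior;
\item $B''$ is bounded and continuous with values in $\fS_1$.
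\end{itemize}
The norm $\|B\|_\fT$ is the infimum of $\sup_{\ri\R}\|B'\|+\sup_{\ri\R}\|B''\|_{\fS_1}$ over such decompositions. The Laplace transform maps $\cA$ boundedly into $\fT$. We regard $L^\infty(\R^3)$ as a subspace of both spaces, made of constant multiplication operators.

\begin{lemma}\label{lem:response}
We have $\|\cR[B]\|_*\le C\|B\|_\fT$. The map $\fu B=\lambda v\rho_{\cR[B]}$ is bounded from $\fT$ to $L^\infty$. Moreover, $1-\fu$ is invertible on $\fT$ and on $\cA$, with bounded inverse
\[
(1-\fu)^{-1}=1+(1+\lambda v\chi^0_{\rm st})\,\fu .
\]
In particular, $\Sigma^{(1)}=(1-\fu)^{-1}\Sigma^{00}$ and $u^{00}=\fu\Sigma^{(1)}$.
\end{lemma}

\begin{proof}
The function $QG_0(z)$ is analytic and $O((1+|z|)^{-1})$ in the left half-plane. Hence $Q\cR[B']Q=0$ by Cauchy's theorem. In the three other blocks of $\cR[B']$, the integrand has rank at most $n$. Together with
\[
\|(1-\Delta)^{1/2}G_0(\ri\omega)\|\,\|G_0(\ri\omega)\|\le C(1+|\omega|)^{-3/2},
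\]
this gives the first bound. The bound on $\fu$ follows from~\eqref{eq:hardy}. For $u\in L^\infty$, the residue theorem gives $\rho_{\cR[u]}=-2M^*D^{-1}Mu$. So the restriction of $1-\fu$ to $L^\infty$ is the operator inverted in~\eqref{eq:RPA} at $\omega=0$. Since $\fu$ takes its values in $L^\infty$, the formula for the inverse follows.
\end{proof}

By Theorem~\ref{th:ground}, $\cL\ge\kappa/4$ with $N+1$ electrons and $\cL\le-\kappa/4$ with $N-1$ electrons. This has two consequences. First, $T\in\fT$, with $T''=T_-$. Second, the principal value of $(2\pi)^{-1}\int G(\ri\omega)\,\rd\omega$ is $-\frac12A^*\operatorname{sgn}(\cL)A=\gamma-\frac12$. For $G_0$ the same integral equals $P-\frac12$. By~\eqref{eq:T}, we conclude that
\[
\gamma-P=\cR[T].
\]
Equation~\eqref{eq:static} and Proposition~\ref{prop:dyn} now give
\begin{equation}\label{eq:closed}
T=\fu T+\Sigma^{00}+gX[\cR[T]]+O(g^2),
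\end{equation}
both in $\fT$ and in operator norm on $\cD_\delta$. Since $P\cM$ is Hilbert--Schmidt, $\|\Sigma^{00}\|_\fT\le Cg$. Lemma~\ref{lem:response} and~\eqref{eq:hardy} then yield $\|T\|_\fT\le Cg(1+\|T\|_\fT)$, so that $\|T\|_\fT\le Cg$ for small $g$. The third term on the right-hand side of~\eqref{eq:closed} is therefore $O(g^2)$, and $\|T-\Sigma^{(1)}\|_\fT\le Cg^2$. Applying $\cR$ and $\fu$ proves~\eqref{eq:density}. Inserting $\fu T=u^{00}+O(g^2)$ in~\eqref{eq:closed}, we get
\begin{equation}\label{eq:Tfinal}
\|T(z)-\Sigma^{(1)}(z)\|\le Cg^2,\qquad\|T(z)\|\le Cg,\qquad z\in\cD_\delta .
\end{equation}
For small $g$, the operator $1+TG_0$ is thus invertible on $\cH_1$. Hence $G=G_0(1+TG_0)$ is a bijection onto $H^2(\R^3)$, and
\[
\Sigma=(1+TG_0)^{-1}T=T+O(g^2).
\]
This proves~\eqref{eq:main}.

\subsection{Proof of Theorem~\ref{th:energies}}\label{sec:proof_energies}

Let $\Pi$ be the spectral projector of $\cL$ inside $\cC$. It has rank $\nu q$ by Section~\ref{sec:proof_ground}. Let $A_s$ be defined as $A$, with spin $s$ in place of spin $1$, and let $B_s=\Pi A_s\pi$ on $\Ran\pi$. By spin symmetry and~\eqref{eq:T},
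\[
\pi A_s^*(z-\cL)^{-1}A_s\pi=\frac\pi{z-\varepsilon}+\frac{\pi T(z)\pi}{(z-\varepsilon)^2}.
\]
We integrate this identity along $\cC$ against $1$ and against $z-\varepsilon$. We then use~\eqref{eq:Tfinal} and the analyticity of $\Sigma^{(1)}$ inside $\cC$. The result is
\[
B_s^*B_s=\pi+O(g),\qquad B_s^*(\cL-\varepsilon)B_s=\pi\Sigma^{(1)}(\varepsilon)\pi+O(g^2),
\]
and both matrices are independent of $s$.

In particular, $B_s$ has rank $\nu$. The $q$ ranges lie in distinct joint eigenspaces of the numbers of electrons of each spin. They are therefore orthogonal, and their sum is $\Ran\Pi$ by a dimension count. Since $\cL$ commutes with these numbers, each range is invariant under $\cL$. On each of them, $\cL-\varepsilon$ is unitarily equivalent to
\[
(B_s^*B_s)^{-1/2}B_s^*(\cL-\varepsilon)B_s(B_s^*B_s)^{-1/2}=\pi\Sigma^{(1)}(\varepsilon)\pi+O(g^2),
\]
where we used $\|\Sigma^{(1)}(\varepsilon)\|\le Cg$. The min-max principle concludes the proof.

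\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:proof_sharp}

At fixed $\lambda$, the function $q\Sigma^{(1)}$ does not depend on $q$. We first show that $Q\cR[\Sigma^{(1)}]Q\ne0$. Only $\Sigma_-^{00}$ contributes to this block, and a computation in imaginary time gives
\[
Q\cR[\Sigma^{(1)}]Q=g\lambda\,B^*B,\qquad B=\int_0^\infty\re^{-t(\Omega-h)}P\cM Q\,\re^{-th}\,\rd t .
\]
The operator $B$ solves $(\Omega-h)B+Bh=P\cM Q$. For $f\in\Ran Q$, the component of $P\cM f$ along $\phi_1$ is $\lambda^{-1}SK(f,0,\dots,0)$. This is nonzero for $f\ne0$, because $\phi_1\ne0$ almost everywhere and the Coulomb kernel is strictly positive definite. Hence $B\ne0$.

In particular $\Sigma^{(1)}$ is not constant on $\ri\R$, since $Q\cR[\,\cdot\,]Q$ vanishes on constants. The first inequality now follows from~\eqref{eq:main}.

As $\omega\to\infty$, $\Sigma(\ri\omega)$ converges in norm to~\eqref{eq:static}. So $\Sigma(\ri\omega)-\Sigma^{(1)}(\ri\omega)$ converges to $u+gX[\gamma-P]$, where $u$ is a multiplication operator and $X[\gamma-P]$ is compact. The essential norm of this sum is $\|u\|_{L^\infty}$. Its norm is therefore at least $\frac g2\|X[\gamma-P]\|$. By~\eqref{eq:density}, $qX[\gamma-P]$ converges to the nonzero operator $X[\cR[q\Sigma^{(1)}]]$. This gives the second inequality.

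\subsection{Proof of Theorem~\ref{th:sc}}\label{sec:proof_sc}

In this section, $\Sigma$ denotes a trial self-energy, and $T$, $G$, $\gamma$, $\cP$, $\chi$ are the operators built from it. Let $\theta$ be either $0$ or $\kappa/2-\delta/3$, and let $w(\tau)=\re^{\theta|\tau|}$. We define $\cA_\theta$ as $\cA$, with the weight $w$ in both integrals. Let $\cA_\theta^\infty$ be the space of functions with finite norm
\[
\sup_{\tau>0}w(\tau)\|B(\tau)\|+\sup_{\tau<0}w(\tau)\|B(\tau)\|_{\fS_1}.
\]
If $\tau_1+\tau_2<0$, then $\tau_1$ or $\tau_2$ is negative. Moreover, $\fS_1$ is an ideal and $w$ is submultiplicative. Hence $\cA_\theta$ is a Banach algebra for the convolution, and $\cA_\theta^\infty$ is a bimodule over it. We say that a map of $\Sigma$ is \emph{controlled} if it is bounded by $C$ and $C$-Lipschitz on a ball $\|\Sigma\|_{\cA_\theta}\le1/C$.

\paragraph{The Green's function.}
Let $\Lambda=|h|^{7/8}$. We have $\|\Lambda G_0(\tau)\|\le C(1+|\tau|^{-7/8})\re^{-\kappa|\tau|/2}$, and $G_0(\tau)$ has rank $n$ for $\tau<0$. So $G_0$ and $\Lambda G_0$ belong to $\cA_\theta$, and $G_0$ belongs to $\cA_\theta^\infty$, all with norms at most $C$. For small $\Sigma$, the solution of~\eqref{eq:GWa} is
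\[
G=G_0+G_0*T*G_0,\qquad T=\Sigma*(\delta_0-G_0*\Sigma)^{-1},\qquad\gamma=P+\cR[T].
\]
The maps $\Sigma\mapsto T\in\cA_\theta$ and $\Sigma\mapsto G\in\cA_\theta^\infty$ are controlled. So is $\Sigma\mapsto\gamma$ for the norm $\|\cdot\|_*$, by Lemma~\ref{lem:response}. Finally, $\Lambda(G-G_0)\Lambda=(\Lambda G_0)*T*(\Lambda G_0)$. The restriction of $\Lambda G\Lambda$ to $\tau<0$ is therefore controlled in $L^1(w\,\rd\tau,\fS_1)$.

\paragraph{The screened interaction.}
The domain of $\Lambda$ is $H^{7/4}\subset L^3\cap L^\infty$, so $\|f\Lambda^{-1}\|\le C\|f\|_\cY$. In~\eqref{eq:GWb}, we group $\overline f$ and $f'$ with the Green's function whose time argument is negative. This defines the trace and gives
\[
|\cP(\tau)[f,f']|\le C\|f\|_\cY\|f'\|_\cY\,\|G(|\tau|)\|\,\|\Lambda G(-|\tau|)\Lambda\|_{\fS_1}.
\]
Hence $\cP$ is controlled in $L^1(w^2\rd\tau,\cB(\cY,\cY'))$, and it equals $\cP^0$ at $\Sigma=0$.

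Consider the Banach algebra $\C\delta_0+L^1(w^2\rd\tau,\cB(\cY))$. Since $\|\chi^0(\tau)\|\le C\re^{-\kappa|\tau|}$ and $2\theta\le\kappa-2\delta/3$, the element $\delta_0+\lambda v\chi^0$ has norm at most $C$ in this algebra. By~\eqref{eq:RPA}, it is the inverse of $\delta_0-\lambda v\cP^0$. A Neumann series around this inverse, which does not require $\lambda$ to be small, shows that $\chi=\cP*(\delta_0-\lambda v\cP)^{-1}$ is controlled in $L^1(w^2\rd\tau,\cB(\cY,\cY'))$.

\paragraph{The fixed point.}
Let $\Sigma_{\rm xc}[\Sigma]=gX[\gamma]\delta_0-g\lambda\,G\circ v\chi v$, so that $\Sigma_{\rm xc}[0]=\Sigma^{00}$. By~\eqref{eq:hardy} and~\eqref{eq:schur}, the map $g^{-1}\Sigma_{\rm xc}$ is controlled with values in $\cA_{3\theta}\subset\cA_\theta$. Equation~\eqref{eq:GWd} reads $\Sigma=\fu T+\Sigma_{\rm xc}[\Sigma]$. By Lemma~\ref{lem:response}, it is equivalent to $\Sigma=\mathfrak f(\Sigma)$, where
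\[
\mathfrak f(\Sigma)=(1-\fu)^{-1}\big(\Sigma_{\rm xc}[\Sigma]+\fu(T-\Sigma)\big),\qquad\mathfrak f(0)=\Sigma^{(1)}=O(g).
\]
Since $T-\Sigma=\Sigma*G_0*T$, the map $\mathfrak f$ is $C(g+r')$-Lipschitz from the ball of radius $r'$ in $\cA_\theta$ to $\cA_{3\theta}$, for every $r'\le1/C$. Fix $r$ small, and then $g_0$ small. Then $\mathfrak f$ is a contraction of the ball of radius $r$ in $\cA_\theta$ into itself, and the iteration
\begin{equation}\label{eq:iteration}
\Sigma^{(0)}=0,\qquad\Sigma^{(i+1)}=\mathfrak f(\Sigma^{(i)})
\end{equation}
converges geometrically to its unique fixed point $\Sigma^\SC$. The case $\theta=0$ proves~(i).

By uniqueness, the fixed point is the same for both values of $\theta$. It satisfies $\|\Sigma^\SC\|_{\cA_\theta}\le2\|\mathfrak f(0)\|_{\cA_\theta}\le Cg$. The Lipschitz bound with $r'=Cg$ then gives
\[
\|\Sigma^\SC-\Sigma^{(1)}\|_{\cA_{3\theta}}=\|\mathfrak f(\Sigma^\SC)-\mathfrak f(0)\|_{\cA_{3\theta}}\le Cg^2 .
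\]
For $3\theta=3\kappa/2-\delta$, this bound and Theorem~\ref{th:sigma} prove~(ii).

\paragraph{The poles.}
The disc bounded by $\cC$ lies in the strip of~(ii). In this disc, $(z-h)^{-1}(1-\pi)$ is bounded by $C$ and $\Sigma^\SC(z)=O(g)$. By the Schur complement formula, the poles of $(z-h-\Sigma^\SC(z))^{-1}$ are the points where an analytic $\nu\times\nu$ matrix of the form
\[
z-\varepsilon-\pi\Sigma^{(1)}(\varepsilon)\pi+O(g^2+g|z-\varepsilon|)
\]
is singular. At such a point $|z-\varepsilon|\le Cg$. Since $\pi\Sigma^{(1)}(\varepsilon)\pi$ is Hermitian, the point lies in one of the discs $|z-\varepsilon-t_i|<C'g^2$, with $C'$ a large constant.

On the boundary of the union of these discs, the matrix stays invertible when its error term is scaled down to zero. By the argument principle, each connected component of the union therefore contains a pole. Finally, $\nu\le C$, because $h\ge h_0$ and $\varepsilon$ lies at least $\delta$ below the essential spectrum. Each component thus has diameter $O(g^2)$, and~(iii) follows from Theorem~\ref{th:energies}.

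\end{document}
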